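\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\EG}{\mathbf{E}^{\mathrm{Gin}}}
\newcommand{\PG}{\mathbf{P}^{\mathrm{Gin}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
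\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Universality of extremal eigenvalues via the pseudospectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral radius, Gumbel law, pseudospectrum, Lindeberg replacement}
\subjclass[2020]{60B20, 60G55, 60G70}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cipolloni, Erd\H{o}s and Xu on the extremal eigenvalues of a complex i.i.d.\ matrix: the spectral radius has Gumbel fluctuations, the argument of the largest eigenvalue is asymptotically uniform and independent of its modulus, and the extremal point process is asymptotically Poisson. The number of eigenvalues in a domain cannot change while the pseudospectrum stays away from its boundary. This allows us to apply Lindeberg's method directly to eigenvalue counts. The only random matrix results that we import are the entrywise local law for one resolvent and the joint density of the Ginibre eigenvalues.
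\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Consider an $n\times n$ matrix $X$ whose entries are independent and identically distributed (i.i.d.) complex random variables, centred and of variance $1/n$. Its eigenvalues fill the unit disc \cite{TV10}, and its spectral radius $\rho(X)$ tends to one. Cipolloni, Erd\H{o}s and Xu \cite{CEX} identified the fluctuations, confirming a conjecture of Bordenave and Chafa\"{\i} \cite{BC12}. If the entries satisfy Assumption~\ref{ass} below, then
\begin{equation}\label{gamma}
\rho(X)=1+\sqrt{\frac{\gamma_n}{4n}}+\frac{\mathcal G_n}{\sqrt{4n\gamma_n}},
\qquad \gamma_n:=\log n-2\log\log n-\log(2\pi),
\end{equation}
with $\mathcal G_n$ converging in distribution to a standard Gumbel variable. They also found the limiting law of the argument of the largest eigenvalue, proved a Poisson limit for the extremal eigenvalues, and obtained the analogous results for the eigenvalue with the largest real part. The purpose of this paper is to give a short proof of these theorems under the same hypotheses.

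\subsection{Related universality results}
For Gaussian entries (the \emph{Ginibre ensemble}), \eqref{gamma} was derived by Rider \cite{R03} from an observation of Kostlan \cite{K92}; the rightmost eigenvalue was treated in \cite{B10,CESX22}. For general entries, $\rho(X)\to1$ in probability as soon as the variance is finite \cite{BCG22}. Alt, Erd\H{o}s and Kr\"uger \cite{AEK} located $\rho(X)$ to precision $n^{-1/2+\epsilon}$ by means of an optimal local law for the Hermitization of $X-z$. Universality of the local statistics at the edge was proved by Tao and Vu \cite{TV15} under four matching moments, and by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES21} under two. Tightness of $\mathcal G_n$ was established in \cite{CEX24}, after the corresponding result for the rightmost eigenvalue in \cite{CESX23}. Later work concerns the rate of convergence \cite{HM25} and large deviations \cite{H26}.

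To our knowledge, the proof in \cite{CEX} has so far been the only one of \eqref{gamma} for general entries. Like \cite{CESX23,CEX24}, it starts from Girko's formula, which writes $\sum_i f(\sigma_i)$, a sum over the eigenvalues, as an integral of $\Delta f(z)\log|\det(X-z)|$. For the spectral radius, $f$ lives on a thin annulus and $\int|\Delta f|$ is at least of order $\sqrt n$. To recover this factor, \cite{CEX} proves several two-resolvent local laws in the cusp regime. It combines them with Dyson Brownian motion to show that the least singular values of $X-z$ at distant points $z$ have nearly independent lower tails.

\subsection{New ingredients}
We use neither Girko's formula nor any decorrelation estimate. Let $\lambda_1^z$ be the least singular value of $X-z$. The set $\{z:\lambda_1^z\le\eta\}$ is the \emph{$\eta$-pseudospectrum} of $X$. Let $\cN_\Omega$ be the number of eigenvalues in a domain $\Omega$.

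Our \emph{first observation} is that $\cN_\Omega$ never has to be differentiated. We multiply the indicator of an event $\{\cN_\Omega\in\cA\}$ by a smooth cutoff that vanishes when the pseudospectrum meets $\partial\Omega$. On the support of the cutoff $\cN_\Omega$ is locally constant. The product is therefore a smooth function of $X$, and all derivatives fall on the cutoff.

The \emph{second observation} is that a single cutoff can guard the whole boundary at only a logarithmic cost. We take a function of a Schatten norm, of order $\log n$, of the direct sum of the matrices $\eta(X-z)^{-1}$ over a net in $\partial\Omega$. By the local law, each derivative in an off-diagonal entry gains a factor of about $(n\eta)^{-1}$. The Lindeberg error is then about $n^{1/2}(n\eta)^{-3}$, which is small for $\eta\gg n^{-5/6}$.

The \emph{third observation} is that the cutoff has to be removed only in the Ginibre ensemble, because a one-sided comparison for an event and for its complement gives a two-sided one. There a first moment bound shows that the pseudospectrum is unlikely to meet $\partial\Omega$ if $\eta\ll n^{-3/4}$. Both requirements on $\eta$ are met by $\eta=n^{-4/5}$. In particular, we need no least singular value estimate for non-Gaussian matrices.

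The individual tools are known. Lindeberg's method was applied to random matrices in \cite{C06,TV11}, and \cite{TV11} already inserts a smooth cutoff to exclude unstable configurations. That two matching moments suffice at a spectral edge is a mechanism familiar from \cite{EYY12} and, in the present setting, from \cite{CES21}. Smoothed maxima are used to compare extremal statistics in \cite{LLM20}, and resolvent moments of logarithmic order are used to locate spectra in \cite{BvH24}. The interpolation in Section~\ref{sec:lindeberg} is taken from \cite{KY17}. The stability of eigenvalue counts and the subharmonicity of the resolvent norm belong to the basic theory of pseudospectra \cite{TE05}. Our contribution is the combination described above.

\subsection*{Conventions and notations}
We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,\dots\}$. The symbols $\PG$ and $\EG$ refer to the case where the entries of $X$ are complex Gaussian. The singular values of $X-z$ are $\lambda_1^z\le\dots\le\lambda_n^z$. We write $\|B\|$ for the operator norm, $\|B\|_{2p}=(\Tr(BB^*)^p)^{1/2p}$ for the Schatten norm, and $e_a$ for the coordinate vectors. The notation $f\lesssim g$, or $f=O(g)$, means $|f|\le Cg$, where $C$ depends only on the constants in \eqref{moments} unless stated otherwise. Throughout, $n$ is sufficiently large.

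\section{Main results}\label{sec:results}

The entries $x_{ab}$ of $X$ are independent copies of $n^{-1/2}\chi$.

\begin{assumption}\label{ass}
The complex random variable $\chi$ satisfies $\E\chi=\E\chi^2=0$ and $\E|\chi|^2=1$, and there are constants $C_k$ with
\begin{equation}\label{moments}
\E|\chi|^k\le C_k,\qquad k\in\N .
\end{equation}
\end{assumption}

We list the eigenvalues with multiplicity so that $|\sigma_1|\ge\dots\ge|\sigma_n|$, breaking ties in any way. Assumption~\ref{ass} is in force in all statements below. The following three theorems were first proved in \cite{CEX}.

\subsection{Spectral radius}
With $\gamma_n$ from \eqref{gamma}, define $r_j\in\R$ and $\theta_j\in[0,2\pi)$ by
\begin{equation}\label{polar}
\sigma_j=\ee^{\ii\theta_j}\Big(1+\sqrt{\frac{\gamma_n}{4n}}+\frac{r_j}{\sqrt{4n\gamma_n}}\Big).
\end{equation}

\begin{theorem}[Spectral radius]\label{thm:gumbel}
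For every $r\in\R$ and $\theta\in[0,2\pi)$,
\[
\lim_{n\to\infty}\P\Big(|\sigma_1|\le1+\sqrt{\frac{\gamma_n}{4n}}+\frac{r}{\sqrt{4n\gamma_n}},\quad 0\le\arg\sigma_1\le\theta\Big)=\frac{\theta}{2\pi}\,\ee^{-\ee^{-r}} .
\]
\end{theorem}

\begin{theorem}[Poisson limit]\label{thm:poisson}
Let $g:\R\times[0,2\pi]\to[0,\infty)$ be bounded and continuous, and suppose that for some $t\in\R$ we have $g(r,\theta)=0$ whenever $r<t$. Then
\[
\lim_{n\to\infty}\E\,\ee^{-\sum_j g(r_j,\theta_j)}=\exp\Big(-\int_0^{2\pi}\!\!\int_\R\big(1-\ee^{-g(r,\theta)}\big)\frac{\ee^{-r}}{2\pi}\,\dd r\,\dd\theta\Big).
\]
\end{theorem}

\subsection{Rightmost eigenvalue}
Define $x_j,y_j\in\R$ by\footnote{The constant $\log(2\pi^4)$ is the one in \cite{CESX22,CESX23}; it is printed as $\log(2\pi)^4$ in \cite{CEX}.}
\begin{equation}\label{cartesian}
\sigma_j=1+\sqrt{\frac{\gamma_n'}{4n}}+\frac{x_j}{\sqrt{4n\gamma_n'}}+\frac{\ii y_j}{(n\gamma_n')^{1/4}},
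\qquad \gamma_n':=\frac{\log n-5\log\log n-\log(2\pi^4)}{2}.
\end{equation}

\begin{theorem}[Rightmost eigenvalue]\label{thm:right}
For every $x\in\R$ we have $\P(\max_jx_j\le x)\to\ee^{-\ee^{-x}}$. If $g:\R^2\to[0,\infty)$ is bounded, continuous and supported in $[t,\infty)\times\R$ for some $t\in\R$, then
\[
\lim_{n\to\infty}\E\,\ee^{-\sum_j g(x_j,y_j)}=\exp\Big(-\int_{\R^2}\big(1-\ee^{-g(x,y)}\big)\frac{\ee^{-x-y^2}}{\sqrt\pi}\,\dd x\,\dd y\Big).
\]
\end{theorem}

We do not address the convergence of moments, which is the subject of a remark in \cite{CEX}.

\section{Main technical results: eigenvalue counts and the pseudospectrum}\label{sec:tools}

We fix the parameters
\begin{equation}\label{parameters}
\eta:=n^{-4/5},\qquad h:=n^{-11/20},\qquad r_*:=1+\frac{\log n}{\sqrt n},\qquad \xi:=\frac1{200},\qquad \eta_1:=n^{-3/4+\xi}.
\end{equation}
For $\Gamma\subset\C$, let $\Gamma^h$ be the set of points at distance at most $h$ from $\Gamma$. Given Borel sets $\Omega_1,\dots,\Omega_k\subset\C$, we write $\cN=\cN(X)\in\N^k$ for the vector whose $j$-th component is the number of eigenvalues in $\Omega_j$.

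\subsection{Local law}
Set
\[
H^z:=\begin{pmatrix}0&X-z\\(X-z)^*&0\end{pmatrix},\qquad G^z:=(H^z-\ii\eta_1)^{-1}.
\]
Let $m$ be the unique positive solution of $1/m=\eta_1+m+|z|^2/(\eta_1+m)$. Define the $2n\times2n$ matrix with scalar blocks
\[
M^z:=\begin{pmatrix}\ii m&-zm/(\eta_1+m)\\-\bar zm/(\eta_1+m)&\ii m\end{pmatrix}.
\]
We use the following special case of the local law of Alt, Erd\H{o}s and Kr\"uger \cite[Theorem 5.2]{AEK}; see also \cite[Theorem 3.1]{CEX24}. This earlier result is an input of \cite{CEX} as well. In our range of $z$ the eigenvalues of $H^z$ closest to zero fluctuate on the scale $n^{-3/4}$, up to a logarithm, so $\eta_1$ lies above that scale.

\begin{theorem}[\cite{AEK}]\label{thm:local}
For all $\epsilon,D>0$ there is $n_0$, depending only on $\epsilon$, $D$ and the constants in \eqref{moments}, such that for $n\ge n_0$, $1\le|z|\le r_*$ and $u,v\in[2n]$,
\[
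\P\Big(|G^z_{uv}-M^z_{uv}|>n^\epsilon\Big(\sqrt{\frac{m}{n\eta_1}}+\frac1{n\eta_1}\Big)\Big)\le n^{-D}.
\]
\end{theorem}

The equation for $m$ can be written as $\eta_1=m(\eta_1+m)^2+m(|z|^2-1)$, so $m\le\eta_1^{1/3}$. We take $\epsilon=\xi/3$. For any fixed $D$ and each $z$ with $1\le|z|\le r_*$, we then have, with probability at least $1-n^{-D}$,
\begin{equation}\label{entries}
|G^z_{uv}|\le\tfrac12n^{-1/4+\xi}+2\cdot\one(|u-v|=n)\qquad\text{for all }u,v\in[2n].
\end{equation}
Only this upper bound will be used.

\subsection{Comparison away from the pseudospectrum}
The next proposition, proved in Section~\ref{sec:lindeberg}, is the heart of the paper. Note that its right-hand side involves only the Ginibre ensemble.

\begin{proposition}\label{prop:lindeberg}
Let $\Gamma\subset\{1\le|z|\le r_*\}$ be compact, and let $\Omega_1,\dots,\Omega_k\subset\C$ be Borel sets whose boundaries are contained in $\Gamma$. Then for every $\cA\subset\N^k$,
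\[
\big|\P(\cN\in\cA)-\PG(\cN\in\cA)\big|\le\PG\Big(\min_{z\in\Gamma}\lambda_1^z\le2\eta\Big)+O(n^{-1/20}).
\]
\end{proposition}

\subsection{Ginibre estimates}
For $|z|\ge1$ let
\begin{equation}\label{E}
\cE(z):=\exp\big(-n(|z|^2-1-\log|z|^2)\big)\le\ee^{-n(|z|-1)^2}.
\end{equation}
It enters through the Poisson weights $P_k:=\ee^{-\mu}\mu^k/k!$ with $\mu:=n|z|^2$. Summing the exponential series gives $\sum_{k\ge0}P_k|z|^{2(n-k)}=\cE(z)$. Hence, for $|z|>1$,
\begin{equation}\label{chernoff}
\sum_{k<n}P_k\le\cE(z),\qquad\sum_{k<n}(n-k)P_k\le\frac{\cE(z)}{\log|z|^2}.
\end{equation}

\begin{proposition}\label{prop:pseudo}
For every compact $\Gamma\subset\{1+2n^{-1/2}\le|z|\le r_*\}$,
\[
\PG\Big(\min_{z\in\Gamma}\lambda_1^z\le2\eta\Big)\lesssim n\int_{\Gamma^h}\cE(z)\,\dd^2z .
\]
\end{proposition}

This is proved in Section~\ref{sec:pseudo}. We also need some standard facts about the Ginibre eigenvalues, which we derive in Appendix~\ref{app}. Let $K$ be their intensity, so that the expected number of eigenvalues in $\Omega$ is $\int_\Omega K$.

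\begin{lemma}\label{lem:ginibre}
\textup{(i)} If $\delta:=|z|^2-1>0$, then
\[
K(z)\le n\cE(z),\qquad K(z)\le\frac{\sqrt n\,\cE(z)}{\pi\sqrt{2\pi}\,\delta}.
\]
For $\delta\le1$, the ratio of the left to the right side of the second inequality is $1+O(1/(n\delta^2))$.

\textup{(ii)} Let $r>1$ satisfy $\cE(r)\le1/2$, and let $f:\C\to[0,1]$ be measurable and vanish for $|z|<r$. Then
\[
\log\EG\prod_{i=1}^n\big(1-f(\sigma_i)\big)=-\big(1+O(\cE(r))\big)\int_\C fK .
\]
\end{lemma}

\section{Proofs of Theorems \ref{thm:gumbel}, \ref{thm:poisson} and \ref{thm:right}}

The two propositions combine into a comparison in total variation, in which the sets and their number may depend on $n$.

\begin{theorem}[Comparison of eigenvalue counts]\label{thm:comparison}
Let $\Omega_1,\dots,\Omega_k\subset\{|z|\ge1+2n^{-1/2}\}$ be Borel sets and let $\Gamma:=\bigcup_j\partial\Omega_j$. Then
\begin{equation}\label{TV}
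\sup_{\cA\subset\N^k}\big|\P(\cN\in\cA)-\PG(\cN\in\cA)\big|\lesssim n^{-1/20}+n\int_{\Gamma^h}\cE(z)\,\dd^2z .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathbb D:=\{|z|\le r_*\}$. The sets $\Omega_1\cap\mathbb D,\dots,\Omega_k\cap\mathbb D$ and $\C\setminus\mathbb D$ have their boundaries in the compact set $(\Gamma\cap\mathbb D)\cup\partial\mathbb D$. By \eqref{E},
\begin{equation}\label{outer}
n\int_{|z|\ge r_*-h}\cE(z)\,\dd^2z\le n^{-1}.
\end{equation}
Propositions~\ref{prop:lindeberg} and~\ref{prop:pseudo} therefore give the bound in \eqref{TV} for the counts in these $k+1$ sets. By \eqref{outer} and Lemma~\ref{lem:ginibre}(i), a Ginibre matrix has an eigenvalue outside $\mathbb D$ with probability at most $n^{-1}$. For $X$, this probability is consequently bounded by a constant times the right side of \eqref{TV}. When there is no such eigenvalue, the counts in $\Omega_j\cap\mathbb D$ and in $\Omega_j$ agree.
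\end{proof}

\subsection{Counts in rectangles}
We treat the scalings \eqref{polar} and \eqref{cartesian} together, using coordinates $(x,y)\in\R\times J$ as follows:
\[
\begin{array}{lllll}
\gamma=\gamma_n,& J=[0,2\pi),& z=\ee^{\ii y}\Big(1+\dfrac{\gamma+x}{\sqrt{4n\gamma}}\Big),& V=x,& c=\dfrac1{2\pi};\\[3mm]
\gamma=\gamma_n',& J=\R,& z=1+\dfrac{\gamma+x}{\sqrt{4n\gamma}}+\dfrac{\ii y}{(n\gamma)^{1/4}},\quad& V=x+y^2,\quad& c=\dfrac1{\sqrt\pi}.
\end{array}
\]
Let $\nu$ be the measure $c\,\ee^{-V}\dd x\,\dd y$ on $\R\times J$. A \emph{rectangle} is a product of two intervals, which may be unbounded.

\begin{corollary}\label{cor:counts}
Fix $t\in\R$ and disjoint rectangles $B_1,\dots,B_k\subset[t,\infty)\times J$. In either scaling, the numbers of eigenvalues of $X$ with coordinates in $B_1,\dots,B_k$ converge jointly in distribution to independent Poisson variables with means $\nu(B_1),\dots,\nu(B_k)$.
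\end{corollary}

\begin{proof}
We work on $[t-1,\infty)\times J$ and let constants depend on $t$ and the rectangles. The Jacobian $\cJ$ of $(x,y)\mapsto z$ equals $|z|(4n\gamma)^{-1/2}$ in the first scaling and $\frac12(n\gamma)^{-3/4}$ in the second. Inserting the values of $\gamma_n$ and $\gamma_n'$, we find that
\[
\frac{n\,\ee^{-\gamma/2}}{\pi\sqrt{2\pi\gamma}}\,\cJ
\]
converges pointwise to $c$ and is $O(1+|x|)$. Moreover,
\[
\delta=|z|^2-1=\frac{\gamma+s}{\sqrt{n\gamma}},\qquad s:=V+\frac{(\gamma+x)^2}{4\sqrt{n\gamma}}\ge V,
\]
and $-\log\cE=n(\delta-\log(1+\delta))$. Taylor expansion gives $\ee^{\gamma/2}\cE\to\ee^{-V}$ pointwise. Bounding the convex function $\delta-\log(1+\delta)$ below by its tangent at $\sqrt{\gamma/n}$ gives $\ee^{\gamma/2}\cE\lesssim\ee^{-V/2}$. Finally, $\delta\sqrt{n/\gamma}$ is at least $1/2$ and tends to $1$ pointwise. By Lemma~\ref{lem:ginibre}(i) we conclude that
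\begin{equation}\label{scaled}
K\cJ\to c\,\ee^{-V}\quad\text{pointwise},\qquad K\cJ+\gamma^{-1/2}n\cE\cJ\lesssim(1+|x|)\,\ee^{-V/2}.
\end{equation}

Let $\Omega_j\subset\C$ be the image of $B_j$. All these sets lie in $\{|z|\ge r\}$ with $r:=1+(\gamma+t)/\sqrt{4n\gamma}$, and $\cE(r)\to0$. We apply Lemma~\ref{lem:ginibre}(ii) to $f=\sum_j(1-w_j)\one_{\Omega_j}$ with $w_j\in[0,1]$. By \eqref{scaled} and dominated convergence,
\[
\EG\prod_jw_j^{\cN_j}\to\exp\Big(-\sum_j(1-w_j)\nu(B_j)\Big).
\]
This proves the claim for the Ginibre ensemble.

Moving $z$ by at most $h$ changes $x$ and $y$ by $O(n^{-1/20}\sqrt\gamma)$, where $y$ is read modulo $2\pi$ in the first scaling. So for $\Gamma=\bigcup_j\partial\Omega_j$, the set $\Gamma^h$ corresponds to a subset of finitely many horizontal and vertical strips of that width in $[t-1,\infty)\times J$. By \eqref{scaled},
\[
n\int_{\Gamma^h}\cE(z)\,\dd^2z\lesssim n^{-1/20}\log n ,
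\]
and Theorem~\ref{thm:comparison} transfers the claim to $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gumbel}}
By monotonicity in $\theta$ we may assume that $\alpha:=\theta/2\pi>0$. Let
\[
Y_1:=\max\{r_j:\theta_j\in[0,\theta]\},\qquad Y_2:=\max\{r_j:\theta_j\in(\theta,2\pi)\},
\]
with $\max\emptyset=-\infty$. By Corollary~\ref{cor:counts}, for all $s_1,s_2\in\R$,
\[
\P(Y_1\le s_1,\ Y_2\le s_2)\to\exp\big(-\alpha\ee^{-s_1}\big)\exp\big(-(1-\alpha)\ee^{-s_2}\big).
\]
Thus $(Y_1,Y_2)$ converges in distribution to a pair of independent variables with densities. The event in the theorem contains $\{Y_2<Y_1\le r\}$ and is contained in $\{Y_2\le Y_1\le r\}$. The probabilities of both events converge to
\[
\int_{-\infty}^r\alpha\ee^{-s}\,\ee^{-\alpha\ee^{-s}}\,\ee^{-(1-\alpha)\ee^{-s}}\,\dd s=\alpha\,\ee^{-\ee^{-r}}.\eqno\qed
\]

\subsection{Proof of Theorems \ref{thm:poisson} and \ref{thm:right}}
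Corollary~\ref{cor:counts} gives the two Laplace transform formulas when $g$ is a step function, that is, a non-negative combination of indicators of finitely many disjoint rectangles in $[t,\infty)\times J$. The measure $\nu$ is finite on this set. Hence any $g$ as in the theorems lies between step functions $g_-\le g\le g_+$ with $\int(g_+-g_-)\,\dd\nu$ arbitrarily small, and the formulas follow by monotonicity. The limit of $\P(\max_jx_j\le x)$ is obtained from the single rectangle $(x,\infty)\times\R$, whose $\nu$-measure is $\ee^{-x}$. \qed

\section{Proof of the comparison: Proposition \ref{prop:lindeberg}}\label{sec:lindeberg}

In Steps 1--3, $X$ is a deterministic matrix.

\medskip\noindent
\textbf{Step 1: A smooth substitute for the indicator.}
Choose $\Lambda\subset\Gamma$ with at most $n^2$ points such that every point of $\Gamma$ is within distance $\eta/4$ of $\Lambda$. Let $p:=\lceil3\log n\rceil$ and define
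\[
\cR:=\bigoplus_{z\in\Lambda}\eta(X-z)^{-1},\qquad S(X):=\|\cR\|_{2p}^{2p}=\sum_{z\in\Lambda}\sum_{i=1}^n\Big(\frac{\eta}{\lambda_i^z}\Big)^{2p}.
\]
We set $S(X)=\infty$ if $\Lambda$ contains an eigenvalue, so that $S$ is continuous with values in $[0,\infty]$. The dimension of $\cR$ is at most $n^3$, and for any matrix $B$ of that dimension
\begin{equation}\label{norms}
\|B\|\le\|B\|_{2p}\le n^{3/(2p)}\|B\|\le2\|B\| .
\end{equation}
Fix a smooth $q:[0,\infty]\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty]$, and put
\[
\Psi(X):=\one\big(\cN(X)\in\cA\big)\,q\big(S(X)\big).
\]
If $\lambda_1^z>2\eta$ on $\Gamma$, then $\|\cR\|\le1/2$, and $S\le1$ by \eqref{norms}. Hence
\begin{equation}\label{sandwich}
\one(\cN\in\cA)-\one\Big(\min_{z\in\Gamma}\lambda_1^z\le2\eta\Big)\le\Psi\le\one(\cN\in\cA).
\end{equation}

The function $\Psi$ is smooth on $\C^{n\times n}$. Indeed, if $S(X)>2$, then $\Psi$ vanishes near $X$. If $S(X)\le2$, then $\|\cR\|\le2$, that is,
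\begin{equation}\label{gap}
\lambda_1^z\ge\eta/2\qquad\text{for all }z\in\Lambda .
\end{equation}
Since $\lambda_1^z$ is $1$-Lipschitz in $z$, no eigenvalue lies on $\Gamma$. Each eigenvalue is therefore interior to $\Omega_j$ or to its complement, for every $j$. By continuity of the eigenvalues, $\cN$ is constant near $X$. So near $X$ the function $\Psi$ is either zero or equal to $q(S)$.

\medskip\noindent
\textbf{Step 2: Bounds on the inverse.}
We call $X$ \emph{regular} if
\begin{equation}\label{regular}
|G^z_{uv}|\le n^{-1/4+\xi}+3\cdot\one(|u-v|=n)\qquad\text{for all }z\in\Lambda,\ u,v\in[2n].
\end{equation}
Set $\beta:=n^{-1/5+2\xi}$ and $\beta_{ab}:=\beta+\one(a=b)$.

\begin{lemma}\label{lem:inverse}
Let $X$ be regular with $S(X)\le2$, let $z\in\Lambda$, and let $R:=(X-z)^{-1}$. Then for all $a,b\in[n]$,
\[
\eta\,\|Re_a\|\,\|R^*e_b\|\le9\beta,\qquad|R_{ba}|\le4\beta_{ab}.
\]
\end{lemma}

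\begin{proof}
We drop the superscript $z$. The Ward identity and \eqref{regular} give $\|Ge_u\|^2=\Im G_{uu}/\eta_1\le n^{1/2}$. By \eqref{gap} we have $\|H^{-1}\|\le2/\eta$. The resolvent identity $H^{-1}=G-\ii\eta_1H^{-1}G$ then yields
\begin{align*}
\|H^{-1}e_u\|&\le(1+2\eta_1/\eta)\,n^{1/4}\le3n^{3/10+\xi},\\
|(H^{-1})_{uv}-G_{uv}|&\le\eta_1\|H^{-1}e_u\|\,\|Ge_v\|\le3\beta .
\end{align*}
Since $H^{-1}=\big(\begin{smallmatrix}0&R^*\\R&0\end{smallmatrix}\big)$, the first line gives the first claim. The second line with $u=n+b$ and $v=a$, together with \eqref{regular}, gives the second claim.
\end{proof}

\noindent
\textbf{Step 3: Derivatives of $\Psi$.}

\begin{lemma}\label{lem:derivatives}
At a regular $X$, every derivative of $\Psi$ of order $\ell\in\{1,2,3\}$ in the variables $x_{ab},\overline{x_{ab}}$ is $O\big((p\beta_{ab})^\ell\big)$.
\end{lemma}

\begin{proof}
By Step 1 and the chain rule, it suffices to prove the same bound for $S$ when $S(X)\le2$. The matrix $R=(X-z)^{-1}$ is holomorphic in $x_{ab}$, and
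\[
\partial_{x_{ab}}^\ell R=(-1)^\ell\,\ell!\,(R_{ba})^{\ell-1}Re_ae_b^*R .
\]
The operator norm of a direct sum is the largest norm of a block. Hence Lemma~\ref{lem:inverse} and \eqref{norms} give $\|\partial_{x_{ab}}^\ell\cR\|_{2p}\lesssim\beta_{ab}^\ell$, and likewise for the adjoint.

By the Leibniz rule, a derivative of order $\ell$ of $S=\Tr(\cR\cR^*)^p$ is a sum of at most $(2p)^\ell$ traces of products of $2p$ factors. We estimate each trace by H\"older's inequality, $|\Tr B_1\cdots B_{2p}|\le\prod_j\|B_j\|_{2p}$. The differentiated factors together contribute $O(\beta_{ab}^\ell)$. The other factors together contribute at most $\max\{1,S\}\le2$.
\end{proof}

\noindent
\textbf{Step 4: Replacement of the entries.}
We now return to random matrices and show that
\begin{equation}\label{replacement}
|\E\Psi-\EG\Psi|\lesssim n^{-1/20}.
\end{equation}
Let $x$ and $x'$ be distributed as an entry of $X$ and of a Ginibre matrix, respectively. For $\tau\in[0,1]$, let $X^\tau$ be independent of $x,x'$ and have i.i.d.\ entries with law $\tau\,\mathrm{Law}(x)+(1-\tau)\,\mathrm{Law}(x')$. Then $X^\tau$ satisfies Assumption~\ref{ass} with constants independent of $\tau$. Let $\psi_{ab}(w)$ be the value of $\Psi$ at the matrix obtained from $X^\tau$ by setting the $(a,b)$ entry equal to $w$. Differentiating the product measure gives
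\begin{equation}\label{interpolation}
\frac{\dd}{\dd\tau}\E\Psi(X^\tau)=\sum_{a,b=1}^n\E\big[\psi_{ab}(x)-\psi_{ab}(x')\big].
\end{equation}

Let $\Xi$ be the event that $X^\tau$ satisfies \eqref{entries} for all $z\in\Lambda$ and that all its entries have modulus at most $n^{-1/3}$. By \eqref{moments} and a union bound, $\P(\Xi^c)\le n^{-10}$.

On $\Xi$, setting one entry equal to any $w$ with $|w|\le n^{-1/3}$ produces a regular matrix. To see this, write the new resolvent as $G'=G-GWG'$, where $W$ has at most two non-zero entries, each of modulus at most $2n^{-1/3}$. The entries of $G$ are bounded by $3$, so
\[
\max_{u,v}|G'_{uv}-G_{uv}|\le12n^{-1/3}\max_{u,v}|G'_{uv}| .
\]
It follows that $\max|G'_{uv}|\le4$, and then that $\max|G'_{uv}-G_{uv}|\le48n^{-1/3}$. Thus \eqref{entries} for $G$ implies \eqref{regular} for $G'$.

Condition on a realization of $X^\tau$ in $\Xi$. Let $T_{ab}$ be the Taylor polynomial of degree two of $\psi_{ab}$ at $0$, in the variables $w,\bar w$. Lemma~\ref{lem:derivatives} and $0\le\Psi\le1$ give, for all $w\in\C$,
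\[
|\psi_{ab}(w)-T_{ab}(w)|\lesssim(p\beta_{ab})^3|w|^3+p^2(1+|w|^2)\,\one(|w|>n^{-1/3}).
\]
For $w=x$ or $w=x'$, the last term has expectation $O(n^{-10})$ by \eqref{moments}. The variables $x$ and $x'$ have the same moments up to order two, so $T_{ab}(x)$ and $T_{ab}(x')$ have the same conditional expectation. The right side of \eqref{interpolation} is therefore bounded in modulus by a constant times
\[
\sum_{a,b}\big(n^{-3/2}p^3\beta_{ab}^3+n^{-10}\big)\lesssim p^3\big(n^{1/2}\beta^3+n^{-1/2}\big)\lesssim(\log n)^3\,n^{-1/10+6\xi}\lesssim n^{-1/20}.
\]
Integration over $\tau\in[0,1]$ proves \eqref{replacement}.

\medskip\noindent
\textbf{Step 5: Conclusion.}
By \eqref{sandwich} and \eqref{replacement},
\[
\P(\cN\in\cA)\ge\E\Psi\ge\EG\Psi-O(n^{-1/20})\ge\PG(\cN\in\cA)-\PG\Big(\min_{z\in\Gamma}\lambda_1^z\le2\eta\Big)-O(n^{-1/20}).
\]
The same inequality for $\N^k\setminus\cA$ gives the matching upper bound. \qed

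\section{Proof of the pseudospectrum bound: Proposition \ref{prop:pseudo}}\label{sec:pseudo}

In this section $X$ is a Ginibre matrix. We first bound the lower tail of $\lambda_1^z$ at a single point. An estimate of this form is due to \cite{CESX23}, following \cite{CES20}, and we give a direct proof in the range that we need. The device of applying the inverse to a Gaussian vector comes from \cite{SST06}. An exact law for a related quantity, a diagonal entry of $(X-z)^{-1}$, is computed in \cite{BBP24}.

\begin{lemma}\label{lem:tail}
For $1+n^{-1/2}\le|z|\le r_*+h$ and $0<t\le4\eta$,
\[
\PG(\lambda_1^z\le t)\lesssim n^{3/2}t^2\,\cE(z).
\]
\end{lemma}

\begin{proof}
Let $Y:=X-z$, which is almost surely invertible. Let $\mathbf b$ be an independent copy of a column of $X$, and set $U:=(1+\|Y^{-1}\mathbf b\|^2)^{-1}$. If $\mathbf u$ is a unit left singular vector of $Y$ for $\lambda_1^z$, then $\|Y^{-1}\mathbf b\|\ge|\mathbf u^*\mathbf b|/\lambda_1^z$. Given $X$, the event $n|\mathbf u^*\mathbf b|^2\ge1$ has probability $1/\ee$. Hence
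\begin{equation}\label{toU}
\PG(\lambda_1^z\le t)\le\ee\cdot\PG(U\le nt^2).
\end{equation}

We compute the law of $U$. The density of $Y^{-1}\mathbf b$ at $\mathbf w\in\C^n$ is
\begin{equation}\label{density}
\Big(\frac n\pi\Big)^n\,\EG\Big[|\det Y|^2\,\ee^{-n\|Y\mathbf w\|^2}\Big].
\end{equation}
The law of $Y$ is invariant under unitary conjugation, so we may take $\mathbf w=\sqrt T\,e_1$ with $T=\|\mathbf w\|^2$. Put $u:=1/(1+T)$ and recall that $\mu=n|z|^2$. The exponential in \eqref{density} now involves only the first column of $Y$. Completing the square produces the factor $u^n\ee^{-\mu(1-u)}$ and turns that column into a Gaussian vector with mean $-uze_1$ and independent entries of variance $u/n$. Call the resulting matrix $\widetilde Y$.

Suppose that $D$ is deterministic and diagonal, and that $W$ has independent centred entries, of variance $v_j$ in column $j$. Distinct square-free monomials in the entries of $W$ are orthogonal, so
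\[
\E|\det(D+W)|^2=\sum_{I\subset[n]}|I|!\,\prod_{j\in I}v_j\prod_{j\notin I}|D_{jj}|^2 .
\]
We apply this to $\widetilde Y$. Let $k$ be the number of indices in $\{2,\dots,n\}\setminus I$, and separate the cases $1\notin I$ and $1\in I$. This gives
\begin{align*}
\E|\det\widetilde Y|^2&=\sum_{k<n}\binom{n-1}{k}|z|^{2k}\Big(u^2|z|^2\frac{(n-1-k)!}{n^{n-1-k}}+u\,\frac{(n-k)!}{n^{n-k}}\Big)\\
&=\frac{(n-1)!}{n^n}\,u\sum_{k<n}(\mu u+n-k)\frac{\mu^k}{k!}.
\end{align*}
The radial volume element of $\C^n$ is $\pi^nT^{n-1}\dd T/(n-1)!$, and $T=(1-u)/u$, $|\dd T|=u^{-2}\dd u$. Therefore $U$ has the density
\begin{equation}\label{exact}
(1-u)^{n-1}\ee^{\mu u}\sum_{k<n}(\mu u+n-k)P_k,\qquad0<u<1.
\end{equation}

For $u\le nt^2\le16n^{-3/5}$ we have $\mu u\lesssim\sqrt n$. We also have $(1-u)^{n-1}\ee^{\mu u}\le\ee^{(\mu-n+1)u}\lesssim1$, because $\mu-n\lesssim\sqrt n\log n$. Since $\log|z|^2\ge n^{-1/2}$, the bounds \eqref{chernoff} show that \eqref{exact} is $O(\sqrt n\,\cE(z))$ in this range. The lemma follows from \eqref{toU}.
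\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pseudo}]
Let $\varphi(z):=\big(4\eta\|(X-z)^{-1}\|-1\big)_+$. Lemma~\ref{lem:tail} applies at every $z\in\Gamma^h$ and gives
\begin{equation}\label{phi}
\EG\varphi(z)=\int_1^\infty\PG\big(\lambda_1^z<4\eta/s\big)\,\dd s\lesssim n^{3/2}\eta^2\cE(z)=nh^2\cE(z).
\end{equation}
Suppose that $\Gamma^h$ contains no eigenvalue and that $\lambda_1^{z_0}\le2\eta$ for some $z_0\in\Gamma$. Then $(X-z)^{-1}$ is holomorphic on the disc of radius $h$ around $z_0$, so its value at $z_0$ is its average over the disc. The map $B\mapsto(4\eta\|B\|-1)_+$ is convex, and hence
\[
1\le\varphi(z_0)\le\frac1{\pi h^2}\int_{\Gamma^h}\varphi(z)\,\dd^2z .
\]
Markov's inequality, Lemma~\ref{lem:ginibre}(i) and \eqref{phi} now give
\[
\PG\Big(\min_{z\in\Gamma}\lambda_1^z\le2\eta\Big)\le\int_{\Gamma^h}K+\frac1{\pi h^2}\int_{\Gamma^h}\EG\varphi\lesssim n\int_{\Gamma^h}\cE .\qedhere
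\]
\end{proof}

\appendix

\section{Ginibre computations}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:ginibre}]
The functions $\phi_k(z):=(n^{k+1}/(\pi k!))^{1/2}z^k\ee^{-n|z|^2/2}$ are orthonormal in $L^2(\C)$. By \cite{G65}, the unordered Ginibre eigenvalues have joint density $\frac1{n!}\big|\det(\phi_{k-1}(z_j))_{j,k=1}^n\big|^2$. In particular,
\[
K(z)=\sum_{k<n}|\phi_k(z)|^2=\frac n\pi\sum_{k<n}P_k .
\]

(i) The first bound follows from \eqref{chernoff}. For the second, we write
\[
\sum_{k<n}P_k=P_n\sum_{j\ge1}(1+\delta)^{-j}\prod_{i=0}^{j-1}\Big(1-\frac in\Big),\qquad P_n=\frac{n^n\ee^{-n}}{n!}\,\cE(z).
\]
The product vanishes for $j>n$ and always lies between $1-j^2/n$ and $1$. We have $\sum_{j\ge1}(1+\delta)^{-j}=1/\delta$, and $\sum_{j\ge1}j^2(1+\delta)^{-j}\le6/\delta^3$ for $\delta\le1$. Both remaining claims now follow from Stirling's bounds $1-1/n\le\sqrt{2\pi n}\,n^n\ee^{-n}/n!\le1$.

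(ii) By Andr\'eief's identity, the expectation equals $\det(1-A)$, where $A_{kl}:=\int f\,\overline{\phi_k}\phi_l$ for $0\le k,l<n$. The matrix $A$ is positive semidefinite and $\Tr A=\int fK$. It is dominated by the corresponding matrix for the indicator of $\{|z|\ge r\}$. That matrix is diagonal by rotation invariance, and its entries are
\[
\int_{nr^2}^\infty\frac{s^k\ee^{-s}}{k!}\,\dd s=\sum_{j\le k}\ee^{-nr^2}\frac{(nr^2)^j}{j!}\le\cE(r)
\]
by \eqref{chernoff}. Hence $\|A\|\le\cE(r)\le1/2$, and $\log\det(1-A)=-(1+O(\|A\|))\Tr A$.
\end{proof}

\end{document}
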